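# Existence and constrained existence of subgame perfect equilibria in dynamic network congestion games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dynamic network congestion games. Players, whose number is given in binary, move synchronously from a source to a target, and the cost of an edge depends on how many of them cross it in the same round. Such games always have a pure Nash equilibrium (NE). For subgame perfect equilibria (SPEs), the best known result is a 2EXPSPACE algorithm for the constrained existence problem. We show that an SPE may fail to exist, already with two players and five vertices. We then determine the exact complexity: deciding whether an SPE exists, with or without constraints on its social cost, is EXPSPACE-complete. Both bounds rely on witnesses made of plays that deter each other's one-shot deviations. We also lower the bound for the existence of an NE of bounded social cost from EXPSPACE to NEXPTIME.

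## 1 Introduction

*Network congestion games* [10] are the standard model of selfish routing. Each player picks a path and pays, on each edge, an amount that grows with the number of its users. The model is static in two ways: players who use an edge at different times still congest each other, and nobody can change route in reaction to the traffic. The *dynamic* network congestion games of Bertrand, Markey, Sadhukhan and Sankur [3] remove both restrictions. Players cross one edge per round, observe each other, and only congest those who cross the same edge in the same round.

When players can react to each other, a *Nash equilibrium* (NE) may rest on threats that nobody would want to carry out. *Subgame perfect equilibria* (SPEs) exclude such threats. It is proved in [3] that pure NEs always exist, and that the existence of an equilibrium of bounded social cost is decidable in EXPSPACE for NEs and in 2EXPSPACE for SPEs. This leaves two questions. Does an SPE always exist? What is the complexity of deciding its constrained existence? We know of no later progress on either.

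Our approach comes from the work of Brihaye, Bruyère, Goeminne and Raskin [4] on weak SPEs in turn-based games with Boolean objectives. They replace a strategy profile by a *symbolic witness*, which holds one worst continuation for each deviating player and each vertex, and they find the witness by deleting payoffs until a fixpoint is reached. We transfer this idea to congestion games, where moves are concurrent and there are exponentially many players.

**Main contributions.**

- We give a game with two players and five vertices that has no SPE.
- We show that the constrained existence problem for SPEs is in EXPSPACE. A witness needs only one continuation for each distribution of the players over the vertices and each location of the deviator.
- We show that even the plain existence of an SPE is EXPSPACE-hard, so both problems are *EXPSPACE-complete*. The players are interchangeable, yet the amounts that they still have to pay can tell them apart. The reduction uses these amounts as addresses for a tape of exponential length.

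**Related work and additional contributions.** The fixpoint of [4] was extended to quantitative reachability games in [5]. The 2EXPSPACE algorithm of [3] adapts that extension, and it is the closest earlier work. It labels the transitions of the configuration graph, of which there are doubly exponentially many. Counting players instead of naming them is already used in [3] for social optima and NEs. Supporting an equilibrium by one worst continuation per deviator goes back to Abreu [1], and a recent treatment for weak SPEs is [6].

SPEs have been studied in other dynamic models of congestion. They may fail to exist in dynamic resource allocation games [2], and they always exist in the queueing model of [7]. One of our lemmas builds equilibria by letting the players choose their routes one after the other, which is a familiar device in such models.

We also give better upper bounds for restricted games, and we show that the existence of an NE of bounded social cost is in NEXPTIME. Unless NEXPTIME = EXPSPACE, subgame perfection therefore makes this problem strictly harder.

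**Structure of the paper.** Section 2 presents the games, the counterexample and the decision problems. Section 3 characterizes SPE outcomes. Section 4 proves EXPSPACE-completeness. Section 5 treats restricted games and NEs, and Section 6 concludes.

## 2 Preliminaries

In this section, we recall the model of [3], show that it does not always admit an SPE, and state the problems we solve.

### 2.1 Dynamic network congestion games

**Definition 1 (Game).** A *dynamic network congestion game* consists of:

- a finite directed graph $(V,E)$ with two vertices $\mathsf{src}$ and $\mathsf{tgt}$;
- for each edge $e$, a nondecreasing piecewise affine function $f_e:\mathbb N\to\mathbb N$, whose breakpoints and coefficients are written in binary;
- a number $n$ of players, written in binary.

The vertex $\mathsf{tgt}$ is reachable from every vertex, and its only outgoing edge is a loop of cost $0$.

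A *configuration* is a map $c:\{1,\dots,n\}\to V$. Its *count vector* $\bar c$ gives the number of players on each vertex. Initially all players are at $\mathsf{src}$. A *move* from $c$ assigns to each player $i$ an edge leaving $c(i)$, and takes him to the end of this edge. The *load* of $e$ is the number of players who use it. If this load is $k$, each of them pays $f_e(k)$.

A *play* $\rho$ is an infinite sequence of consecutive moves. *Round* $t$ leads from time $t$ to time $t+1$, and $\rho_{\ge t}$ is the suffix starting at time $t$. We write $\mathrm{Cost}_i(\rho)$ for the total payment of player $i$ if he reaches $\mathsf{tgt}$, and set it to $+\infty$ otherwise. A play is *complete* if every player reaches $\mathsf{tgt}$. Its *social cost* is $\sum_i \mathrm{Cost}_i(\rho)$.

A *history* is a finite sequence of consecutive moves. A *strategy* maps each history to an edge available to its player. All strategies are pure. A strategy profile determines one play, its *outcome*.

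**Remark 2.** We allow parallel edges, unlike [3]. To remove them, split every edge $e$ other than the loop on $\mathsf{tgt}$ into two edges of costs $f_e$ and $0$. Nobody has a choice at odd times in the new game. Hence strategies, costs and equilibria of the two games correspond.

### 2.2 Solution concepts

**Definition 3 (Equilibria).** A profile is an *NE* from a configuration $c$ if no player can lower his cost by changing his own strategy. It is an *SPE* from $c$ if the profile it induces after each history is an NE. The outcomes of these induced profiles are its *subgame outcomes*.

Let $B=|V|\cdot\max_e f_e(n)$. A player who follows a simple path to $\mathsf{tgt}$ pays at most $B$. So all subgame outcomes of an SPE are complete, and each player pays at most $B$ in them.

We call an edge of constant cost a *toll*. If a path of tolls of total cost $\gamma$ leads from the current vertex of a player to $\mathsf{tgt}$, then he pays at most $\gamma$ in the current subgame outcome of an SPE. We refer to this fact as the *toll bound*.

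**Proposition 4.** *There is a game with two players and five vertices that has no SPE.*

*Proof.* Take the following edges and costs, where $k$ is the load.

| $\mathsf{src}\to v_1$ | $\mathsf{src}\to v_2$ | $\mathsf{src}\to\mathsf{tgt}$ | $v_1\to\mathsf{tgt}$ | $v_1\to v_3$ | $v_2\to v_3$ | $v_3\to\mathsf{tgt}$ |
|---|---|---|---|---|---|---|
| 0 | 1 | 6 | 7 | 0 | 0 | $4k$ |

In an SPE each player pays at most $6$. If both players move into $\{v_1,v_2\}$, then either one takes the toll $7$ or both pay $8$ on the last edge. So one of them, say player 1, goes directly to $\mathsf{tgt}$.

If player 2 goes to $\mathsf{tgt}$ or to $v_2$, he pays at least $5$, while the route through $v_1$ and $v_3$ costs him $4$. So he goes to $v_1$. Now let player 1 deviate to $v_2$. In that subgame player 2 takes the toll $7$ rather than pay $8$. Thus player 1 pays $5<6$, a contradiction. ∎

### 2.3 Constraint problem

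**Definition 5.** The *existence problem* asks whether a given game has an SPE. The *constraint problem* asks, given also $L,U\in\mathbb N$ in binary, whether it has an SPE whose outcome has social cost between $L$ and $U$.

The case $L=0$ is the problem of [3]. The existence problem is the case $L=0$, $U=nB$. Table 1 summarizes our results.

*Table 1: Known and new results.*

| | [3] | This paper |
|---|---|---|
| Does an SPE always exist? | not settled | no |
| Existence and constraint problems for SPEs | in 2EXPSPACE | EXPSPACE-complete |
| NE of social cost at most $U$ | in EXPSPACE | in NEXPTIME |

## 3 Characterization

In this section, we describe SPE outcomes in two ways. Witnesses will serve to construct equilibria, and a fixpoint will serve to decide their existence.

### 3.1 Good witnesses

A *deviation* from a play $\rho$ is a triple $(t,i,e)$, where $e$ is an edge that is available to player $i$ in round $t$ and that he does not take. Replace his edge by $e$ in that round. Let $\mathrm{dev}$ be his payment in the modified round, and let $c'$ be the resulting configuration. A play $\pi$ from $c'$ *deters* the deviation if
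$$\mathrm{Cost}_i(\rho_{\ge t})\le \mathrm{dev}+\mathrm{Cost}_i(\pi).$$
If $\mathrm{Cost}_i(\rho_{\ge t})\le\mathrm{dev}$, then every play from $c'$ deters it. This covers all deviations of a player who pays $0$.

**Definition 6 (Good witness).** Let $\mathcal C$ be a set of configurations that is closed under moves. A *good witness* on $\mathcal C$ is a set $\mathcal W$ of complete plays starting in $\mathcal C$ such that:

1. every configuration of $\mathcal C$ starts some play of $\mathcal W$;
2. every deviation from a play of $\mathcal W$ is deterred by a play of $\mathcal W$.

**Proposition 7.** *Every play of a good witness is the outcome of an SPE from its first configuration. Conversely, the subgame outcomes of an SPE from $c$ form a good witness on the configurations reachable from $c$.*

*Proof.* Let $\rho\in\mathcal W$. The players start by following $\rho$. When exactly one player departs from the current play, they switch to a play of $\mathcal W$ that deters this deviation. When several depart at once, they switch to any play of $\mathcal W$ from the new configuration.

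Fix a history and a player $i$. The prescribed continuation $\pi$ is a suffix of a play of $\mathcal W$. Consider another strategy of $i$ that gives him a finite cost. He then reaches $\mathsf{tgt}$, where he has no choice, so he departs from the prescribed plays finitely often.

We show by induction on the number of departures that he pays at least $\mathrm{Cost}_i(\pi)$. This is clear if there is none. Otherwise, the induction hypothesis says that after the first departure he pays at least his cost in the deterring play. The deterrence inequality then gives the claim. So the profile is an SPE.

Conversely, the subgame outcomes of an SPE are complete, and each reachable configuration starts one. A deviation is deterred by the subgame outcome that follows it, since deviating once is not profitable. ∎

### 3.2 Fixpoint procedure

A *labeling* $\lambda$ assigns a value in $\{-\infty,0,1,\dots,B\}$ to each pair $(\bar c,v)$ with $\bar c(v)>0$. There are at most $(n+1)^{|V|}\cdot|V|$ such pairs.

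**Definition 8 (Consistent play).** A play $\rho$ is *$\lambda$-consistent* if every player pays at most $B$ in it, and every deviation $(t,i,e)$ satisfies
$$\mathrm{Cost}_i(\rho_{\ge t})\le\mathrm{dev}+\lambda(\overline{c'},c'(i)).\tag{1}$$

Consistency is preserved by renaming the players.

Let $\lambda_0$ be constantly $B$. Let $\lambda_{k+1}(\bar c,v)$ be the largest cost of a player starting at $v$, over all $\lambda_k$-consistent plays from configurations with count vector $\bar c$. It is $-\infty$ if there is no such play. This operation is monotone and $\lambda_1\le\lambda_0$. The sequence is therefore nonincreasing, and it reaches a fixpoint $\lambda^*$ after exponentially many steps.

**Theorem 9 (Characterization).** *A play $\rho$ from $c$ is the outcome of an SPE if and only if $\rho$ is $\lambda^*$-consistent and $\lambda^*(\overline{c'},c'(1))\ne-\infty$ for every configuration $c'$ reachable from $c$.*

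*Proof.* Let $\mathcal W$ be the set of subgame outcomes of an SPE. Its plays are $\lambda_0$-consistent. Suppose that they are all $\lambda_k$-consistent. Each deviation is deterred by some $\pi\in\mathcal W$, and $\mathrm{Cost}_i(\pi)\le\lambda_{k+1}(\overline{c'},c'(i))$ by definition of $\lambda_{k+1}$. So they are all $\lambda_{k+1}$-consistent. By induction they are $\lambda^*$-consistent, and both conditions follow.

Conversely, let $\mathcal W$ be the set of $\lambda^*$-consistent plays from configurations reachable from $c$. For every such $c'$ and every player $i$, the fixpoint property and a renaming give a play of $\mathcal W$ from $c'$ in which $i$ pays $\lambda^*(\overline{c'},c'(i))$. By (1), these plays deter all deviations. So $\mathcal W$ is a good witness, and Proposition 7 applies. ∎

## 4 Complexity of the constraint problem

This section is devoted to our main result.

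**Theorem 10.** *The existence problem and the constraint problem are EXPSPACE-complete. For the constraint problem, hardness already holds with $L=0$.*

It follows from Propositions 11 and 12 below.

### 4.1 EXPSPACE-easiness

**Proposition 11.** *The constraint problem is in EXPSPACE.*

*Proof.* Given $\lambda$, a configuration $c$ and a vector $r\in\{0,\dots,B\}^n$, the following nondeterministic test decides whether some $\lambda$-consistent play from $c$ has cost vector $r$.

- If all players are at $\mathsf{tgt}$, accept exactly when $r=0$.
- Otherwise guess a move, and check (1) for each deviation in this round, with $r_i$ as the left-hand side. Subtract the payments from $r$, and reject if an entry becomes negative. Update $c$ and repeat.

The test stores $\lambda$, $c$, $r$ and one move, which takes exponential space. By Savitch's theorem [11], it can be made deterministic in exponential space.

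Enumerating $c$ and $r$, we compute $\lambda_{k+1}$ from $\lambda_k$, and hence $\lambda^*$, in exponential space. The reachable count vectors are computed by a search in the graph of count vectors, which has exponential size. It remains to check the second condition of Theorem 9, and to run the test for $\lambda^*$ from the initial configuration on every $r$ with $L\le\sum_i r_i\le U$. ∎

### 4.2 EXPSPACE-hardness

**Proposition 12.** *The existence problem is EXPSPACE-hard.*

We reduce from the *exponential corridor tiling problem*, which is EXPSPACE-complete (see [8]). An instance consists of a finite set $T$ of tiles, relations $\mathrm{Hor},\mathrm{Ver}\subseteq T^2$, tiles $a_I,a_F$, and a number $m$ in unary. Let $K=2^m$. A *solution* is an array of tiles with $K$ columns and $\ell\ge1$ rows, for some $\ell$, such that:

- horizontal neighbors are in $\mathrm{Hor}$, and vertical neighbors are in $\mathrm{Ver}$;
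- the first row starts with $a_I$, and the last row ends with $a_F$.

The core of the reduction is a graph $\mathcal A$ with a configuration $c_0$ and a distinguished player, the *victim*.

**Proposition 13.** *Every configuration of $\mathcal A$ admits an SPE. Moreover:*

1. *if the instance has a solution, then the victim pays $K+2$ in some SPE from $c_0$;*
2. *if the victim pays at least $K+2$ in some SPE from $c_0$, then the instance has a solution.*

Here is the intuition. The victim pays $K+2$ only if $K$ *helpers* enter a queue together with him, and the helpers then pay $1,2,\dots,K$. Before that, each helper has escape routes that are free unless *guards* are in a position to intercept him. Keeping all helpers in the game forces the guards to run an automaton. One escape route has a price $j$ set by the guards, so only helpers who are due to pay at most $j$ can be brought next to it. This lets the automaton address the helpers one by one. Helper $j$ stores column $j$ of the current row.

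#### 4.2.1 The construction

Let $\Omega=2K+6$. Besides tolls, we use the following elements.

- A *free* edge is a toll of cost $0$.
- A *gate* $(\gamma,k)$ is an edge that costs $\gamma$ if its load is at most its *capacity* $k$, and $\Omega$ otherwise. It is *full* if its load is $k$, and *overloaded* if its load is larger.
- A *delay* of length $h$ is a path of $h$ free edges through fresh vertices.

**The tape.** The *tape vertices* are of two kinds. There is a *pool* $P(p,a)$ for each parity $p\in\{0,1\}$ and each $a\in T\cup\{\bot\}$. There is a *checkpoint* $X(p,a,b)$ for each $p$ and each $b\in T$ such that $(a,b)\in\mathrm{Ver}$ or $a=\bot$. The edges are:

- a free loop on each pool;
- a gate $(0,1)$ from $P(p,a)$ to $X(p,a,b)$;
- a free edge from $X(p,a,b)$ to $P(1-p,b)$;
- a toll $K$ from each tape vertex to $\mathsf{tgt}$.

**The automaton.** Its states are $\mathrm{init}$, $\mathrm{alarm}$, $\mathrm{rest}(p)$, $\mathrm{accept}(p)$ and $\mathrm{step}(p,j,a,b)$. In a step state, $1\le j\le K$, the vertex $X(p,a,b)$ is a checkpoint, and $b=a_I$ if $(j,a)=(1,\bot)$. The transitions are:

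- $\mathrm{init}\to\mathrm{rest}(0)$ and $\mathrm{rest}(p)\to\mathrm{step}(p,1,a,b)$;
- $\mathrm{step}(p,j,a,b)\to\mathrm{step}(p,j+1,a',b')$ if $(b,b')\in\mathrm{Hor}$;
- $\mathrm{step}(p,K,a,b)\to\mathrm{rest}(1-p)$;
- $\mathrm{step}(p,K,a,a_F)\to\mathrm{accept}(1-p)$ and $\mathrm{accept}(p)\to\mathrm{accept}(p)$;
- from every state to $\mathrm{alarm}$.

Each state *permits* some tape vertices:

- $\mathrm{rest}(p)$ and $\mathrm{accept}(p)$ permit the pools of parity $p$;
- $\mathrm{step}(p,j,a,b)$ permits all pools and $X(p,a,b)$;
- $\mathrm{alarm}$ permits all tape vertices, and $\mathrm{init}$ permits none.

The *level* of $\mathrm{step}(p,j,a,b)$ is $j$. Every other state has level $K$.

We encode states by bit vectors $s$ of polynomial length. Bits $0,\dots,m$ hold the level in binary, and bit $m+1$ is $1$ exactly for accept states. Further bits hold the rest of the state, and the remaining bits are auxiliary.

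A circuit of polynomial size reads the non-auxiliary bits of two vectors $s,s'$. For each tape vertex $y$, it tells whether they encode a transition whose target permits $y$. Storing the values of its wires in the auxiliary bits of $s'$, as in [12], gives formulas $\Phi_y(s,s')$ in conjunctive normal form such that:

- **(F1)** if $\Phi_y(s,s')$ holds, then $s,s'$ encode a transition whose target permits $y$;
- **(F2)** if $s$ encodes the source of a transition, then some $s'$ encodes its target and satisfies $\Phi_y(s,s')$ for all $y$ permitted by this target.

We add to each $\Phi_y$ the tautology $s'[k]\vee\neg s'[k]$ for every bit $k$.

**The guards.** For each bit $k$ there are four vertices $(k,\alpha,\beta)$ with $\alpha,\beta\in\{0,1\}$. From $(k,\alpha,\beta)$, free edges lead to $(k,\beta,0)$, to $(k,\beta,1)$ and to $\mathsf{tgt}$. One player, *guard $k$*, starts on these vertices. The guards *display* $(s,s')$ if each guard $k$ is at $(k,s[k],s'[k])$. In one round, they can pass from $(s,s')$ to any $(s',s'')$.

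**The clause escapes.** For each tape vertex $y$ and each clause $C$ of $\Phi_y$, there is a vertex $o(y,C)$ with:

- a gate $(0,1)$ and a toll $K$, both to $\mathsf{tgt}$;
- a delay of length $2$ from $y$;
- a free edge from each $(k,\alpha,\beta)$ such that setting $s[k]=\alpha$ and $s'[k]=\beta$ makes a literal of $C$ true.

**The level escape.** There are vertices $u_0,\dots,u_m$, and we put $u_{m+1}=\mathsf{tgt}$. We add:

- a gate $(0,k+1)$ and a toll $2^k$ from $u_k$ to $u_{k+1}$, for $0\le k\le m$;
- a delay of length $2$ from each checkpoint to $u_0$;
- for $0\le k\le m$, a delay of length $k+1$ from $(k,\alpha,1)$ to $u_k$, and a delay of length $k+2$ from $(k,\alpha,0)$ to $u_{k+1}$.

The lengths are chosen so that a player at $u_k$ at time $t+2+k$ has either left a checkpoint in round $t$ or left a guard vertex in round $t+1$.

**The final part.** It has the vertices $w,w',w'',x,g,q,z$ and the following edges.

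| From | Edges |
|---|---|
| $w$ | gate $(0,1)$ to $w'$; free edge to $w''$ |
| $w''$ | free edge to $w$ |
| $w'$ | free edge to $w$; delay of length $3$ to $x$ |
| $(m+1,\alpha,1)$ | free edge to $x$ |
| $x$ | gate $(0,1)$ to $\mathsf{tgt}$; free edge to $g$ |
| each pool | delay of length $3$ to $g$ |
| $g$ | gate $(1,K)$ to $q$; toll $2$ to $q$ |
| $q$ | gate $(0,1)$ to $\mathsf{tgt}$; toll $K$ to $\mathsf{tgt}$; loop with toll $1$ |
| $z$ | free loop; free edge to $q$ |

This completes $\mathcal A$, which is computable in polynomial time. Fix a vector $s_{-1}$ encoding $\mathrm{init}$. In the configuration $c_0$:

- $K$ *helpers* are at $P(0,\bot)$;
- the guards display $(s_{-1},s_{-1})$;
- $K$ players, the *reserve*, are at $z$;
- the *victim* and the *blocker* are at $w$;
- any other player is at $\mathsf{tgt}$.

#### 4.2.2 Priority plays

Suppose that some players have chosen their paths to $\mathsf{tgt}$ from a configuration of $\mathcal A$. A path to $\mathsf{tgt}$ for one more player is *admissible* if it never uses a gate in a round in which those players fill it. Its *nominal cost* is the sum of its costs at load $1$.

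There is always an admissible path of nominal cost less than $\Omega$. From $w$ and $w''$, the player circles between these two vertices until the earlier players have arrived, and then leaves through $w'$ and $x$ at cost $0$. From every other vertex, a path of tolls of cost at most $2K+1$ leads to $\mathsf{tgt}$. Waiting also gives nominal cost $0$ from a pool or from $z$. From a guard vertex there is a free edge to $\mathsf{tgt}$.

A sequence of players with their paths is *greedy* if each path is admissible, and of least nominal cost, with respect to the preceding ones. A *priority play* is the play given by a greedy sequence of all players. Every greedy sequence extends to a priority play, and no gate is overloaded in such a play.

**Lemma 14.** *Let $\rho$ be a complete play of $\mathcal A$ without overloaded gates, in which the paths of players $i_1,\dots,i_h$ form a greedy sequence. Every deviation of these players is deterred by a priority play. In particular, the priority plays form a good witness on the configurations of $\mathcal A$.*

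*Proof.* Consider a deviation $(t,i_j,e)$. The suffixes of the paths from any time still form a greedy sequence, since a cheaper admissible suffix would give a cheaper admissible path. In particular $\mathrm{Cost}_{i_j}(\rho_{\ge t})<\Omega$.

If $e$ is a gate that $i_1,\dots,i_{j-1}$ fill in round $t$, then $\mathrm{dev}=\Omega$ and any priority play deters the deviation.

Otherwise, take a priority play from the new configuration that begins with the remaining paths of $i_1,\dots,i_{j-1}$. The edge $e$ followed by the new path of $i_j$ is admissible with respect to these players. Its nominal cost is thus at least $\mathrm{Cost}_{i_j}(\rho_{\ge t})$, and $\mathrm{dev}$ is at least the nominal cost of $e$. So this play deters the deviation. ∎

With Proposition 7, this proves the first assertion of Proposition 13. The next lemma shows that the interceptions are credible.

**Lemma 15.** *Suppose that in round $t$ a helper leaves a tape vertex $y$ by an edge that does not lead to a tape vertex. Suppose also that at time $t+1$ the reserve is at $z$, and the guards display a pair $(s,s')$ satisfying $\Phi_y$. Then there is a priority play from time $t+1$ such that the helper pays, from round $t$ on:*

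- *at least the level of $s'$, if he entered the delay to $u_0$;*
- *at least $K$, in all other cases.*

*Proof.* The toll to $\mathsf{tgt}$ costs $K$. In each other case we give paths of cost $0$ to some players. These paths form a greedy sequence, which we extend to a priority play.

Suppose that the helper heads for $o(y,C)$. Since $C$ is satisfied, some guard has an edge to $o(y,C)$. This guard arrives there at time $t+2$, together with the helper, and takes the gate. The helper must take the toll $K$.

Suppose that he heads for $u_0$. Guards $0,\dots,m$ enter their delays in round $t+1$ and then take only gates. At time $t+2+k$ there are $k+s'[k]$ of them at $u_k$. They pay $0$, and they fill the gate exactly when $s'[k]=1$. The helper therefore pays at least $\sum_{k\le m}s'[k]2^k$, which is the level of $s'$.

Suppose that he heads for $g$, so that he reaches $q$ at time $t+4$. The reserve players wait at $z$ and come to $q$ one by one, taking its gate in rounds $t+4,\dots,t+K+3$. The helper must take the toll $K$, or take the loop $K$ times. ∎

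#### 4.2.3 From a tiling to an SPE

*Proof of Proposition 13(1).* We extend the set of priority plays to a larger good witness by adding two families.

**Alarm plays.** Consider a configuration in which a helper $i$ is at a tape vertex, the reserve is at $z$, and the guards display $(s,s')$ with $s'$ encoding a state. By (F2), some $s''$ encodes $\mathrm{alarm}$ and satisfies all the formulas $\Phi_y(s',s'')$.

In the *alarm play* for $i$, this helper takes the toll $K$ at once. The other players follow a greedy sequence:

- first come the guards, who move to $(s',s'')$ and then to $\mathsf{tgt}$;
- next comes the reserve, with paths of cost $0$ that begin with the loop on $z$;
- the remaining players come last.

No gate is overloaded, so Lemma 14 handles the deviations of all players except $i$. Helper $i$ can only deviate in the first round. If he leaves the tape, Lemma 15 makes him pay at least $K$, because $\mathrm{alarm}$ has level $K$. If he stays on the tape, another alarm play makes him pay $K$.

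**Main plays.** A solution with $\ell$ rows defines a run of the automaton. The run is in $\mathrm{rest}(0)$ at time $0$, and then has $K$ step states per row. Consecutive rows are separated by a rest state, and the last row is followed by an accept state forever. The state for row $r$ and column $j$ is $\mathrm{step}(p,j,a,b)$, where $p=(r-1)\bmod 2$, $b$ is the tile at this position, and $a$ is the tile above it, or $\bot$ if $r=1$. Using (F2), encode this run by $s_0,s_1,\dots$, starting from $s_{-1}$.

For each even $\tau\ge\ell(K+1)$, we define a play $\rho^\tau$ from $c_0$.

- The guards display $(s_{t-1},s_t)$ at time $t+1$, for all $t\le\tau$. Then guard $m+1$ moves to $x$ and takes its gate, while the other guards move to $\mathsf{tgt}$.
- Helper $j$ is at $X(p,a,b)$ at each time $t$ such that $s_t$ encodes $\mathrm{step}(p,j,a,b)$. Otherwise he waits in his pool. In round $\tau$ he enters the delay to $g$. He takes the gate at $g$, and leaves $q$ by its gate in round $\tau+3+j$.
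- In each even round before $\tau-2$, the blocker moves to $w'$ and the victim to $w''$, and both return to $w$ in the next round. In round $\tau-2$, the victim moves to $w'$ and the blocker to $w''$.
- The victim then reaches $x$ at time $\tau+2$, moves to $g$, and takes the toll $2$. He leaves $q$ by its gate in round $\tau+K+4$.
- The blocker, who now circles between $w$ and $w''$, and the reserve wait until the others have arrived. They then leave one at a time at cost $0$.

In $\rho^\tau$, helper $j$ pays $j$, the victim pays $K+2$, and everybody else pays $0$.

The *main plays* are the suffixes of the plays $\rho^\tau$. For a suffix starting at an odd time before $\tau-2$, we also include its variant in which the blocker starts at $w''$ instead of $w'$. Only the deviations of the helpers and of the victim need to be checked.

Let helper $j$ deviate in a round $t\le\tau$, from a vertex $y$. The state $s_t$ permits $y$, so $\Phi_y(s_{t-1},s_t)$ holds. If he stays on the tape, an alarm play makes him pay $K\ge j$. If he leaves it, Lemma 15 makes him pay at least $j$, since $s_t$ has level $j$ whenever he is at a checkpoint.

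If he takes the toll at $g$, he pays more and reaches the same configuration, so the rest of the same play deters him.

A helper or the victim who is waiting at $q$ has at most $K$ left to pay. His alternatives are the toll $K$ and a full gate. When his turn to leave comes, he has nothing left to pay.

The victim's only alternative is a full gate at $x$, at $g$, and at $w$ before round $\tau-2$. Two deviations remain.

- If he moves to $w''$ in round $\tau-2$, continue with the variant of $\rho^{\tau+2}_{\ge\tau-1}$.
- If he returns to $w$ in round $\tau-1$, continue with $\rho^{\tau+2}_{\ge\tau}$.

In both cases he still pays $K+2$.

Hence the priority plays, alarm plays and main plays form a good witness. By Proposition 7, $\rho^\tau$ is the outcome of an SPE. ∎

#### 4.2.4 From an SPE to a tiling

We first rule out the possibility that the victim is charged $\Omega$. This is where subgame perfection is needed.

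**Lemma 16.** *Consider an SPE from a configuration of $\mathcal A$ with at most two players at $w$ and none at $w'$ or $w''$. In its outcome, the gate from $w$ to $w'$ is never overloaded, and each player starting at $w$ pays at most $K+2$.*

*Proof.* No edge of $\mathcal A$ enters $\{w,w',w''\}$ from outside. The toll bound is $K+2$ at $w'$ and on the delay to $x$. So, in any subgame outcome, a player at $w$ or $w''$ who never shares the gate pays at most $K+2$.

Suppose that two players take the gate together in the outcome, paying $\Omega$ each. Let one of them move to $w''$ instead, and then follow the SPE. The other is now at $w'$, so he pays at most $K+2<\Omega$ in the resulting subgame outcome. The gate is therefore never shared in that outcome. The deviator pays at most $K+2$, a contradiction. ∎

*Proof of Proposition 13(2).* Consider the outcome of an SPE from $c_0$ in which the victim pays at least $K+2$. By Lemma 16, he pays nothing before reaching $x$. Let $\tau+2$ be the time at which he does so; then $\tau\ge2$.

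**The helpers pay $1,\dots,K$.** Another player must take the gate of $x$ in round $\tau+2$, since otherwise the victim could leave at cost $0$. This player is not the blocker, who would have shared the gate to $w'$ with the victim. So he is guard $m+1$, and he was at some $(m+1,\alpha,1)$ at time $\tau+1$.

The victim does not pay $\Omega$, so he moves to $g$. There, $K$ other players must take the gate, since otherwise he could finish at cost $K+1$. They can only be the $K$ helpers. Thus all helpers are on the tape at times $0,\dots,\tau$, and all are at $q$ at time $\tau+4$.

By the toll bound at time $0$, each helper pays at most $K$. So no helper uses an overloaded gate. Each pays $0$ on the tape and $1$ at $g$, and therefore none takes the toll $K$ at $q$. They leave $q$ by its gate in distinct rounds, so their costs are distinct elements of $\{1,\dots,K\}$. We call *helper $j$* the one who pays $j$.

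**The guards run the automaton.** Let a helper be at $y$ at a time $t\le\tau$, and let $C$ be a clause of $\Phi_y$. Suppose that he deviates towards $o(y,C)$. This does not change the moves of the others in round $t$, and no other helper enters that delay in round $t$. So only a guard who has an edge to $o(y,C)$ at time $t+1$ can meet him there. If there were no such guard, the helper would take the gate and pay $0$, which is profitable. Hence there is one.

Applied to the tautologies, this shows that the guards display a pair at each time $t+1\le\tau+1$. By the shape of their edges, these pairs have the form $(s_{t-1},s_t)$. Applied to all clauses, it shows that $\Phi_y(s_{t-1},s_t)$ holds whenever a helper is at $y$ at time $t$.

By (F1), the vectors $s_{-1},s_0,\dots,s_\tau$ encode a run, and $s_t$ permits the vertices of all helpers at time $t$. Since $s_\tau[m+1]=1$, the run ends in an accept state. In particular it never visits $\mathrm{alarm}$.

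**Levels bound the helpers' costs.** Let helper $j$ be at a checkpoint at time $t$. He can deviate towards $u_0$, and then at each $u_k$ take the toll if $s_t[k]=1$ and the gate otherwise. When $s_t[k]=0$, only guards $0,\dots,k-1$ can be at $u_k$ with him, so the gate is not overloaded. This deviation costs exactly the level of $s_t$. That level is therefore at least $j$.

**The run describes a solution.** The run contains one or more blocks of $K$ step states. Just before a block of parity $p$, all helpers are in pools of parity $p$. Just after it, they are all in pools of parity $1-p$. So each helper visits a checkpoint during the block.

Each step permits one checkpoint, and its only incoming edge is a gate of capacity $1$. Hence each step has at most one helper at a checkpoint. With $K$ helpers and $K$ steps, every helper passes exactly once, and every step is used. Since helper $j$ passes at a step of level at least $j$, he passes exactly at step $j$.

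Thus, at $\mathrm{step}(p,j,a,b)$, helper $j$ passes from $P(p,a)$ to $P(1-p,b)$. Put the tile $b$ in column $j$ of the row given by this block. In the first block $a=\bot$, so the first row starts with $a_I$. In a later block, $a$ is the tile put in column $j$ by the previous block, so $(a,b)\in\mathrm{Ver}$. The transitions enforce $\mathrm{Hor}$ and the last tile $a_F$. We obtain a solution. ∎

#### 4.2.5 Proof of Proposition 12

We combine $\mathcal A$ with the example of Proposition 4. Add vertices $\mathsf{src},v_1,v_2,v_3$ and the following edges.

| From | Edges |
|---|---|
| $\mathsf{src}$ | free edge to $v_1$; toll $K+2$ to $v_2$; toll $2K+4$ to $\mathsf{tgt}$ |
| $v_1$ | free edge to $v_3$; toll $2K+5$ to $\mathsf{tgt}$ |
| $v_2$ | free edge to $v_3$ |
| $v_3$ | gate $(0,1)$ to $w$ |

For each vertex $v\neq\mathsf{tgt}$, let $k_v$ be the number of players other than the victim that $c_0$ places at $v$. If $k_v>0$, add an *entry gate* $(0,k_v)$ from $\mathsf{src}$ to a fresh vertex, followed by a delay of length $2$ to $v$. Let $n=2+\sum_v k_v$. This game is computable in polynomial time.

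At time $1$ only the players at $v_1$ have a choice, at time $2$ nobody has one, and at time $3$ everybody is in $\mathcal A$. If all entry gates are full and exactly one player passes through $v_3$, then the configuration at time $3$ is $c_0$ up to renaming, with that player as the victim. We show that the game has an SPE if and only if the instance has a solution.

$(\Leftarrow)$ We extend the good witness of Section 4.2.3 to all reachable configurations.

From a configuration at time $2$, take the forced move followed by a priority play. From a configuration at time $1$, proceed as follows. If $v_2$ is empty and $v_1$ is not, one player moves from $v_1$ to $v_3$. All other players at $v_1$ take the toll. A priority play follows from time $3$. A player who moves from $v_1$ to $v_3$ pays $0$ in this play. A player who takes the toll would pay $\Omega>2K+5$ by moving to $v_3$. So all deviations are deterred.

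From the initial configuration, fill the entry gates, send a player $i$ to $v_2$, and send the last player $i'$ to $\mathsf{tgt}$. Follow a priority play from time $3$. Then $i$ pays $K+2$, $i'$ pays $2K+4$, and the others pay $0$.

A deviation onto an entry gate costs $\Omega$. Player $i'$ pays at least $2K+5$ if he moves to $v_1$ or $v_2$, and player $i$ pays $2K+4$ if he moves to $\mathsf{tgt}$. Finally, suppose that $i$ moves to $v_1$. We add to the witness the play in which he goes on to $w$ and is then the victim of some $\rho^\tau$. He pays $K+2$ in it, which deters both this deviation and the toll at $v_1$.

We have a good witness, so the game has an SPE.

$(\Rightarrow)$ Suppose that there is an SPE but no solution. By Proposition 13(2), the victim pays at most $K+1$ in every SPE from $c_0$.

By the toll bound, every player pays at most $2K+4$ in the outcome. So no gate is overloaded and nobody takes the toll at $v_1$. It follows that at most one player moves to $v_1$ or $v_2$. The entry gates hold at most $n-2$ players, so some player $i'$ takes the toll $2K+4$.

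Suppose that an entry gate is not full, and let $i'$ take it instead. At most two players reach $w$ at time $3$. By the toll bound, or by Lemma 16 if he arrives at $w$, he pays at most $K+2$. This is profitable.

So all entry gates are full, and exactly one other player $i$ remains.

- If $i$ moves to $\mathsf{tgt}$ or $v_2$, he pays at least $K+2$. By going through $v_1$ and $v_3$ he becomes the victim and pays at most $K+1$.
- If $i$ moves to $v_1$, let $i'$ deviate to $v_2$. In that subgame $i$ takes the toll, since $2K+5<\Omega$. So $i'$ becomes the victim and pays at most $(K+2)+(K+1)<2K+4$.

Each case contradicts the SPE property. ∎

## 5 Restricted games and Nash equilibria

The reduction uses exponentially many players and cycles of cost $0$. In this section, we show that the upper bound drops when either is unavailable. We then turn to NEs.

### 5.1 Restricted games

**Theorem 17.** *The constraint problem is:*

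1. *in NEXPTIME if $f_e(1)>0$ for every edge $e$ other than the loop on $\mathsf{tgt}$;*
2. *in EXPTIME if $n$ is written in unary;*
3. *in PSPACE if $n$ is fixed.*

*Proof.* In the first case, every player of a consistent play arrives within $B$ rounds, so the play has a description of exponential size. Guess the outcome. For each reachable count vector $\bar c$ and each vertex $v$ that it occupies, also guess one play from $\bar c$ and one player starting at $v$. Let $\lambda(\bar c,v)$ be the cost of this player. Check that all guessed plays are $\lambda$-consistent and that the outcome meets the thresholds.

If the check succeeds, the renamings of the guessed plays form a good witness. Conversely, if a suitable SPE exists, its outcome and the plays attaining $\lambda^*$ pass the check.

In the second case, the test of Proposition 11 is a search among exponentially many pairs $(c,r)$, with exponentially many moves from each. It is run exponentially often. In the third case, labelings and pairs $(c,r)$ have polynomial size, so the algorithm of Proposition 11 runs in polynomial space. ∎

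### 5.2 Nash equilibria

**Theorem 18.** *Deciding whether a game has an NE of social cost at most $U$ is in NEXPTIME.*

The reason is that a cheap NE has no need for a long phase of cost $0$. Let $d(v)$ be the least cost of a path from $v$ to $\mathsf{tgt}$ when all loads are $1$. A player at $v$ can never pay less than $d(v)$.

**Lemma 19.** *Suppose that a nonempty sequence of moves from $c$, in which everybody pays $0$, ends in a configuration with count vector $\bar c$. Then there is a complete play from $c$ in which each player $i$ pays $d(c(i))$.*

*Proof.* Repeating the sequence, up to renaming, gives a play $\pi$ with zero payments and periodic count vectors. The value of $d$ cannot decrease along an edge of cost $0$, and the sum of $d$ over the players is periodic. So $d$ is constant along the path of each player. By periodicity again, nobody enters $\mathsf{tgt}$ during $\pi$.

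We send the players to $\mathsf{tgt}$ one at a time, while those who remain follow their paths in $\pi$. Let $h(v)$ be the least number of edges on a cheapest path from $v$ to $\mathsf{tgt}$. Among the vertices that the remaining players will visit from now on, choose $v$ with $h(v)$ minimal. When one of these players is at $v$, let him follow a cheapest path with $h(v)$ edges.

All later vertices of this path have a smaller value of $h$, so no other remaining player enters them. He is therefore alone on each edge and pays $d(v)$. The others still pay $0$, since their loads do not increase. We repeat the process once he has arrived. ∎

*Proof of Theorem 18.* Let $\mathrm{val}(\bar c,v)$ be the largest cost that the other players can jointly force on a player at $v$. We use the usual characterization of NE outcomes, given for these games in [3]: a complete play is the outcome of an NE if and only if every deviation satisfies (1) with $\mathrm{val}$ in place of $\lambda$.

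The labeling $\mathrm{val}$ is the value of a turn-based shortest-path game with nonnegative weights, in which the other players announce their loads and the player replies. This game has exponential size, so $\mathrm{val}$ is computable in exponential time [9].

Let $\rho$ be an NE outcome of social cost at most $U$. At most $nB$ of its rounds involve a positive payment, and there are at most $(n+1)^{|V|}$ count vectors. So there are exponentially bounded times $t<t'$ with the same count vector and no payment between them.

Replace $\rho_{\ge t}$ by the play of Lemma 19. No player's remaining cost increases at any time up to $t$. From time $t$ on, each player pays the least possible amount. The new play is therefore again an NE outcome of social cost at most $U$.

The algorithm guesses the first $t'$ moves and the time $t$. It checks the hypothesis of Lemma 19 between times $t$ and $t'$. It then checks the social cost and the inequalities for the rounds before $t$, using $d$ for the remaining costs at time $t$. ∎

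## 6 Conclusion and future work

We have shown that dynamic network congestion games need not have an SPE, and that deciding existence and constrained existence is EXPSPACE-complete. The upper bound follows from indexing the witnesses of [4] by count vectors. The lower bound shows that the individual amounts still to be paid can encode a memory of exponential size.

We have not proved matching lower bounds for Theorems 17 and 18. It would also be interesting to know whether Theorem 10 holds when all cost functions are affine, and which classes of networks guarantee an SPE.
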